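\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Removable sets for the Monge-Amp\`ere operator on the octonionic plane.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\HH{\mathbb{H}}\def\OO{\mathbb{O}}
\def\eps{\varepsilon}\def\Ome{\Omega}\def\pt{\partial}
\def\cc{{\cal C}}\def\ch{{\cal H}}\def\cl{{\cal L}}\def\cg{{\cal G}}
\def\Wl{W^{1,2}_{loc}}
\def\qed{Q.E.D.}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MA}{MA}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle \setcounter{section}{-1}

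\begin{abstract}
Alesker's octonionic version of the Aleksandrov and Chern-Levine-Nirenberg theorems concerns continuous plurisubharmonic functions on $\OO^2\simeq\RR^{16}$ and uniform convergence. It is shown that both hypotheses are needed only outside of an exceptional set. The subanalytic sets of codimension at least 2 which can serve as exceptional sets are classified. Up to dimension 10 the only obstruction is a piece of an octonionic line; in dimension 11 a new one appears, coming from the quaternionic Hopf map. The exact domain of the Monge-Amp\`ere operator and an exact convergence criterion are also obtained.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{An overview}
The Monge-Amp\`ere operator on the octonionic plane $\OO^2\simeq\RR^{16}$ was introduced by Alesker \cite{Al}. He defined it on continuous plurisubharmonic functions and proved that it respects uniform convergence. The aim of this article is to find out how far these two hypotheses can be relaxed.

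We start with the definitions. A {\itshape line} will always mean an affine octonionic line, that is, a translate of one of the 8-dimensional subspaces $\{(x,bx)\,|\,x\in\OO\}$, $b\in\OO$, and $\{q_1=0\}$. An upper semi-continuous function on an open set $\Ome\subset\OO^2$ is {\itshape plurisubharmonic} if it is subharmonic on every line. We write $P(\Ome)$ for the class of such functions which are not identically $-\infty$ on any component. The octonionic Hessian $\pt^2u=(\pt^2u/\pt\bar q_i\pt q_j)$ of a $C^2$ function is a hermitian $(2\times2)$-matrix, and its determinant is denoted by $\MA(u)$.

\begin{theorem}[\cite{Al}, Theorem 0.1.3]\label{T:al}
The operator $\MA$ has a unique extension to $P(\Ome)\cap C(\Ome)$, with values in non-negative measures, which takes locally uniformly convergent sequences to weakly convergent ones.
\end{theorem}

The real and complex prototypes are due to Aleksandrov \cite{Aleks} and Chern, Levine and Nirenberg \cite{CLN}. The octonionic operator was studied further by Alesker and Gordon \cite{AG}. Recently Wang \cite{W} proved a comparison principle for continuous functions and the quasicontinuity of locally bounded ones, and found the fundamental solution $-|q|^{-6}$. Ma, Wu and Zhu \cite{MWZ} constructed Green functions with one pole. To our knowledge, non-isolated singularities have not been treated.

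\begin{definition}\label{D:removable}
(1) A function $u\in P(\Ome)$ {\itshape has a Monge-Amp\`ere measure} if there is a measure $\MA(u)$ on $\Ome$ such that $\MA(v_j)\to\MA(u)$ weakly whenever smooth plurisubharmonic functions $v_j$ decrease to $u$ on an open subset of $\Ome$.

(2) A closed set $X\subset\Ome$ is {\itshape removable} if the following holds for every open $U\subset\Ome$.

(R1) Every $u\in P(U)$ which is locally bounded on $U\setminus X$ has a Monge-Amp\`ere measure in $U$.

(R2) If $u_j,u$ are such functions and $u_j\to u$ uniformly on compact subsets of $U\setminus X$, then $\MA(u_j)\to\MA(u)$ weakly in the whole of $U$.
\end{definition}

Theorem \ref{T:al} is contained in the statement that the empty set is removable. A set containing an open piece of a line is never removable, so one might expect the critical dimension to be 8. Our first main result says that, once lines are excluded, it is 11. Here $\ch^k$ is the $k$-dimensional Hausdorff measure.

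\begin{theorem}\label{T:eleven}
Let $X\subset\Ome$ be a closed set such that $\ch^{11}(X)=0$ and $\ch^8(X\cap\ell)=0$ for every line $\ell$. Assume that $X$ is covered by countably many sets, each of which is either a smooth hypersurface or a compact set of zero $\ch^8$ measure. Then $X$ is removable.

The number 11 is sharp. Write $\OO=\HH\oplus\HH l$. The 11-dimensional algebraic submanifold
\begin{equation}\label{E:hopf}
\left\{(q_1,a+bl)\ \big|\ a,b\in\HH,\ \ q_1-\tfrac12(|a|^2-|b|^2)-(b\bar a)l\in \mathrm{Im}\,\HH\right\}
\end{equation}
meets every line in a set of zero $\ch^8$ measure, but (R1) fails for it.
\end{theorem}

\begin{remark}
In $\CC^2$ the Monge-Amp\`ere operator for functions bounded outside of a small set was studied by Sibony \cite{S85}, Demailly \cite{Dem}, and Forn{\ae}ss and Sibony \cite{FS}. The last paper allows closed sets of zero $\ch^2$ measure, which corresponds to the case $\ch^8(X)=0$ above. The gap between 8 and 11 has no analogue in $\CC^2$, where curved complex curves have the same dimension as complex lines.
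\end{remark}

The set $\{u=-\infty\}$ always has Hausdorff dimension at most 14. In this whole range the removable subanalytic sets can be described.

\begin{definition}\label{D:char}
A smooth submanifold $M\subset\OO^2$ of positive codimension is {\itshape characteristic} if each tangent space of $M$ contains a line through the origin over which the vector valued second fundamental form of $M$ has zero trace.
\end{definition}

The second main result is the following classification.

\begin{theorem}\label{T:analytic}
Let $X\subset\Ome$ be a closed set which is a countable union of real analytic submanifolds of dimension at most 14, for instance a closed subanalytic set of codimension at least 2. Then $X$ is removable if and only if it contains no characteristic submanifold.

If all the dimensions are at most 10, then $X$ is removable if and only if it contains no non-empty open subset of a line.
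\end{theorem}

Both theorems rest on the third main result, which identifies the class of functions and the topology for which Theorem \ref{T:al} holds.

\begin{theorem}\label{T:exact}
(a) A function $u\in P(\Ome)$ has a Monge-Amp\`ere measure if and only if $u\in\Wl(\Ome)$.

(b) Let $u_j,u\in P(\Ome)$ and $u_j\to u$ in $L^1_{loc}(\Ome)$. The following are equivalent.

(i) On every open $U\Subset\Ome$ the functions $u_j$ belong to $W^{1,2}(U)$ for large $j$ and converge in this space.

(ii) For every open $U\subset\Ome$ and all $v_j\in P(U)\cap C^\infty(U)$ such that $v_j\geq u_j$ and $v_j\to u$ in $L^1_{loc}(U)$, the measures $\MA(v_j)$ converge weakly.

In this case both $\MA(u_j)$ and $\MA(v_j)$ converge to $\MA(u)$.
\end{theorem}

\begin{remark}
Part (a) is the octonionic version of B{\l}ocki's theorem in $\CC^2$ \cite{B04}, from which Definition \ref{D:removable}(1) is also taken. The definition of the complex operator on $W^{1,2}$ goes back to Bedford and Taylor \cite{BT78}.
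\end{remark}

For convex functions $L^1_{loc}$ convergence suffices in Aleksandrov's theorem. In our situation this fails at every function.

\begin{theorem}\label{T:discont}
(i) Let $u\in P(\Ome)\cap\Wl(\Ome)$, let $U\Subset\Ome$ be open, and let $\mu\geq\MA(u)$ be a Radon measure on $U$. Then there are $u_j\in P(U)\cap C^\infty(U)$ with $u_j\to u$ in $L^1_{loc}(U)$ and $\MA(u_j)\to\mu$.

(ii) If $u$ is smooth and $\pt^2u(x_0)>0$, then on a small ball around $x_0$ every non-negative Radon measure $\mu$ is obtained in this way.
\end{theorem}

The complex prototypes of this statement are due to Cegrell \cite{C83} and Lelong \cite{Lel}.

\begin{remark}
Two questions remain open. We do not know whether the covering assumption in Theorem \ref{T:eleven} can be dropped. For sets of dimension 15 the proof of the ``if'' part of the first assertion of Theorem \ref{T:analytic} remains valid, but we do not know whether a characteristic hypersurface can be removable.
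\end{remark}

\subsection{Organization of the article}
Section \ref{S:la} contains the linear algebra and expresses $\MA(u)$ through the gradient of $u$. Theorem \ref{T:exact} is proved in Section \ref{S:conv}, where B{\l}ocki's identity and the valuations of \cite{Al} are also extended to the full domain. Section \ref{S:char} is devoted to characteristic submanifolds. Theorems \ref{T:eleven} and \ref{T:analytic} are proved in Section \ref{S:rem}, and Theorem \ref{T:discont} in Section \ref{S:disc}.

\subsection{Notation list.}

$\bullet$ $\ip{\cdot}{\cdot}$, $\nabla$, $D^2$ - the Euclidean product, the real gradient and the real Hessian.

$\bullet$ $\xi\odot\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$.

$\bullet$ $B_r$ - the open ball of radius $r$ centered at the origin.

$\bullet$ $u^\eps$ - the convolution of $u$ with a radial mollifier supported in $B_\eps$.

Submanifolds are embedded. Weak convergence of measures is tested on compactly supported continuous functions.

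\section{Linear algebra and integration by parts.}\label{S:la}
\subsection{Lines and the determinant.}
For $w=(t,c)\in\RR\oplus\OO=\RR^9$ put
$$\Gamma_w(q_1,q_2)=(tq_1+cq_2,\ \bar cq_1-tq_2).$$
This operator is symmetric and traceless, and $\Gamma_w^2=|w|^2I$. For a real symmetric $(16\times16)$-matrix $S$ define $\pi(S)\in\RR^9$ by $\ip{\pi(S)}{w}=\tr(S\Gamma_w)$. For $\xi=(\xi_1,\xi_2)$ we have
$$\pi(\xi\otimes\xi)=(|\xi_1|^2-|\xi_2|^2,\ 2\xi_1\bar\xi_2),\qquad |\pi(\xi\otimes\xi)|=|\xi|^2.$$
For $w\in S^8$ let $P_w=\frac12(I+\Gamma_w)$. It is the orthogonal projection onto
$$L_w=\{\xi\,|\,\pi(\xi\otimes\xi)=|\xi|^2w\}.$$
The spaces $L_w$ are exactly the lines through the origin, and $L_w^\perp=L_{-w}$. A vector $\xi\neq0$ is orthogonal to exactly one of them, namely to $L_{\omega(\xi)}$ with $\omega(\xi)=-\pi(\xi\otimes\xi)/|\xi|^2$. Moreover
\begin{equation}\label{E:isoclinic}
|P_w\xi|^2=\tfrac12(1+\ip{w}{w'})|\xi|^2\qquad\mbox{for }\xi\in L_{w'}.
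\end{equation}
The Laplacian along $L_w$ is $\Delta_wu=\tr(P_wD^2u)$. Note that the two diagonal blocks of $P_w$ are the scalars $\frac12(1\pm t)$.

The matrix $\pt^2u$ is the image of $D^2u$ under the linear map which sends $\xi\otimes\xi$ to $(\xi_i\bar\xi_j)$. Hence $\MA(u)=Q(D^2u,D^2u)$, where
$$Q(S,T)=\tfrac14\big(\tr S\,\tr T-\ip{\pi(S)}{\pi(T)}\big).$$
It follows that
\begin{equation}\label{E:Q}
Q(I,S)=4\tr S,\quad Q(\xi\otimes\xi,S)=\tfrac12|\xi|^2\tr(P_{\omega(\xi)}S),\quad Q(\xi\otimes\xi,\xi\otimes\xi)=0.
\end{equation}
A smooth function is plurisubharmonic if and only if its real Hessian lies in the cone
$$\cc=\{S\,|\,\tr(P_wS)\geq0\mbox{ for all }w\}=\{S\,|\,\tr S\geq|\pi(S)|\}.$$
We have $Q(S,S)\geq0$ on $\cc$, with equality on $\pt\cc$.

We use freely the following facts (\cite{Al}, Section 3.1; \cite{W}, Section 2.2). Plurisubharmonic functions are subharmonic. Their class is stable under sums, maxima, decreasing limits, composition with convex non-decreasing functions, and regularized suprema of locally bounded families. The functions $u^\eps$ are smooth, plurisubharmonic, and decrease to $u$ as $\eps\downarrow0$.

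\subsection{The operator in terms of the gradient.}
The first equality in the next lemma is known \cite{Al,AG,W}.

\begin{lemma}\label{L:parts}
If $u,v,\phi$ are smooth and $\phi$ has compact support, then
$$\int\phi\,Q(D^2u,D^2v)=\int u\,Q(D^2\phi,D^2v)=-\int Q(D^2\phi,\nabla u\odot\nabla v).$$
\end{lemma}
{\bf Proof.} Write $Q(S,T)=Q^{ijkl}S_{ij}T_{kl}$, with coefficients symmetric within each pair of indices and under the exchange of the pairs. Polarizing the last identity in (\ref{E:Q}) gives
$$Q^{ijkl}+Q^{ikjl}+Q^{iljk}=0.$$
Contraction with $v_{jkl}$ shows that the tensor $Q^{ijkl}v_{kl}$ is divergence free. This gives the first equality. Contraction with $u_{ij}v_{kl}$ gives $2Q^{ijkl}u_{ik}v_{jl}=-Q(D^2u,D^2v)$. The terms with third derivatives vanish, so
$$Q^{ijkl}\pt_i\pt_j(u_kv_l)=-Q(D^2u,D^2v).$$
This gives the second equality. \qed

\medskip
For arbitrary $u,v\in\Wl$ we now define a distribution $\MA(u,v)$ by the last expression in Lemma \ref{L:parts}, and put $\MA(u)=\MA(u,u)$. By (\ref{E:Q}),
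\begin{equation}\label{E:grad}
\ip{\MA(u)}{\phi}=-\frac12\int|\nabla u|^2\,\Delta_{\omega(\nabla u)}\phi,
\end{equation}
the integrand being zero where $\nabla u=0$. This operator is continuous on $\Wl$, and it is given by the pointwise formula on $C^{1,1}$ functions. If $u\in P\cap\Wl$, then $\MA(u)=\lim\MA(u^\eps)$ is a non-negative measure. Recall that for non-negative measures, convergence as distributions is the same as weak convergence.

\section{Convergence of Monge-Amp\`ere measures.}\label{S:conv}
\subsection{Dominated convergence.}
The following lemma is a variant of results of B{\l}ocki \cite{B04} and Cegrell \cite{C07}.

\begin{lemma}\label{L:dom}
A subharmonic function which is bounded below by a function from $\Wl$ belongs to $\Wl$. If $u_j\to u$ in $\Wl$, and if subharmonic functions $v_j\geq u_j$ tend to $u$ in $L^1_{loc}$, then $v_j\to u$ in $\Wl$.
\end{lemma}
{\bf Proof.} Let $u,v\in\Wl$ with $v$ subharmonic and $h=v-u\geq0$. Let $\zeta$ be a cut-off function. Since $\int\ip{\nabla v}{\nabla(\zeta^2h)}\leq0$, we have
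\begin{equation}\label{E:cacc}
\int|\nabla(\zeta h)|^2\leq\int h^2|\nabla\zeta|^2-\int\ip{\nabla u}{\nabla(\zeta^2h)}.
\end{equation}
This bounds $\|\nabla(\zeta h)\|_{L^2}$ in terms of the $L^2$ norms of $h$ and $\nabla u$ on the support of $\zeta$. Applying it to the functions $v^\eps$ proves the first assertion.

In the second assertion the $v_j$ are locally uniformly bounded above. Hence the squares of $h_j=v_j-u_j$ are locally uniformly integrable, and $h_j\to0$ in $L^2_{loc}$. By (\ref{E:cacc}) the sequence $\zeta h_j$ is bounded in $W^{1,2}$, so it tends weakly to 0. As $\nabla u_j$ converges strongly, the right hand side of (\ref{E:cacc}) for the pair $u_j,v_j$ tends to 0. \qed

\medskip
In particular locally bounded plurisubharmonic functions belong to $\Wl$, and their locally uniform convergence implies convergence in $\Wl$: use the minorants $u-\eps_j$ with suitable constants $\eps_j\to0$.

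\subsection{A reverse Chern-Levine-Nirenberg inequality.}
The use of an envelope below follows B{\l}ocki \cite{B04}. Its analysis is a simple case of the method of Bedford and Taylor \cite{BT76}.

\begin{proposition}\label{P:reverse}
There is a non-negative $\phi\in C_0^\infty(B_3)$ with the following property. Let $g\leq f$ be smooth plurisubharmonic functions near $\overline{B_5}$, and let $\eps>0$. Then there is a smooth plurisubharmonic function $v$ near $\overline{B_3}$ such that $g\leq v\leq f+\eps$ and
$$\int_{B_1}|\nabla(f-g)|^2\leq\int\phi\,(\MA(v)-\MA(f))+\eps.$$
\end{proposition}
{\bf Proof.} Let $\chi$ be a smooth convex function with $\chi(t)=0$ for $t\leq-1$ and $\chi(t)=t$ for $t\geq1$. Let $0\leq\eta\leq1$ be smooth, equal to 1 on $B_1$, and supported in $B_2$. Put $A=\sup_{B_2}(f-g)$ and
$$F=f+A\chi(|x|^2-12),\qquad H=\eta g+(1-\eta)F.$$
Then $F$ is plurisubharmonic, and $F=f$ for $|x|^2\leq11$. Let $v$ be the supremum of all plurisubharmonic functions on $B_5$ which do not exceed $H$. Since $H$ is continuous, $v$ is plurisubharmonic. One of the competitors is $\max\{g,f+A(|x|^2-12)\}$. Therefore $g\leq v\leq F$ everywhere, $v=g$ on $B_1$, and $v=F$ for $|x|^2\geq13$.

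Let us show that $v\in C^{1,1}$. There is a constant $C$ such that for all small $e\in\RR^{16}$ the plurisubharmonic function
$$v_e(x)=\tfrac12\big(v(x+e)+v(x-e)\big)-C|e|^2$$
does not exceed $H$ on $B_{9/2}$. Near $\pt B_{9/2}$ we have $v=H$. So $\max\{v,v_e\}$, extended by $v$, is a competitor, and $v_e\leq v$. Thus $D^2v\leq2CI$ in $B_{9/2}$. Together with $\Delta v\geq0$ this bounds $D^2v$.

Next we show that
\begin{equation}\label{E:contact}
\MA(v)\leq\MA(F)\quad\mbox{almost everywhere outside of }B_2.
\end{equation}
There $H=F$. On $\{v=F\}$ the two Hessians agree almost everywhere. Let $x_0$ be a point where $v<H$ and where $v$ has a second order Taylor polynomial $T$. Suppose that $D^2T$ is in the interior of $\cc$. For small $\delta>0$, and then for small $r$, the polynomial $T-\delta|x-x_0|^2+\delta r^2/2$ is plurisubharmonic, is less than $H$ in the ball $|x-x_0|\leq r$, is less than $v$ on its boundary, and exceeds $v$ at $x_0$. Taking the maximum with $v$ in this ball contradicts the definition of $v$. Hence $\MA(v)=0$ almost everywhere on $\{v<H\}$, and (\ref{E:contact}) follows.

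The function $h=F-v\geq0$ has compact support in $B_5$. Put $\psi=25-|x|^2$. By Lemma \ref{L:parts}, extended to $C^{1,1}$ by approximation, and by (\ref{E:Q}),
\begin{align*}
\int\psi\,(\MA(v)-\MA(F))&=-\int h\,Q(D^2\psi,D^2(F+v))\\
&=8\int h\,\Delta(2F-h)\geq8\int|\nabla h|^2.
\end{align*}
Let $\zeta\in C_0^\infty(B_3)$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ on $B_2$. By (\ref{E:contact}) the left hand side does not decrease if $\psi$ is replaced by $\zeta\psi$. Since $h=f-g$ on $B_1$, the required inequality holds with $\phi=\zeta\psi/8$. Finally replace $v$ by $v^\delta$ with small $\delta$. \qed

\subsection{Proof of Theorem \ref{T:exact}.}
(a) If $u\in\Wl$ and $v_j\downarrow u$, then $v_j\to u$ in $\Wl$ by Lemma \ref{L:dom}. So the measure (\ref{E:grad}) has the required property.

Let $u\notin\Wl$. After a translation and a dilation we may assume that $\overline{B_6}\subset\Ome$ and $\nabla u\notin L^2(B_1)$. For $n\geq2$ apply Proposition \ref{P:reverse} with $f=u^{1/n}$ and $g=u^\delta$, where $\delta$ is very small. We obtain smooth plurisubharmonic functions $v_n$ near $\overline{B_3}$ with
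$$u\leq v_n\leq u^{1/n}+1/n,\qquad\int\phi\,\MA(v_n)\geq n.$$
For fixed $n$, compactness gives $u^{1/m}+2/m<v_n+1/n$ on $\overline{B_3}$ for all large $m$. Hence a subsequence of $v_n+1/n$ decreases to $u$ on $B_3$. Its Monge-Amp\`ere measures do not converge.

(b) By Lemma \ref{L:dom}, (i) implies (ii) and the last assertion. Assume (ii). It suffices to prove (i) on $B_1$ when $\overline{B_6}\subset\Ome$. For $k\geq2$ put $f_k=u^{1/k}+1/k$. For fixed $k$ we have $u_j^{1/k}\to u^{1/k}$ uniformly near $\overline{B_5}$. So there is $j(k)$ such that, near $\overline{B_5}$,
$$u_j\leq u_j^\delta\leq f_k\qquad\mbox{for }j\geq j(k),\ \delta\leq1/k.$$
We claim that
\begin{equation}\label{E:cauchy}
\lim_{k\to\infty}\limsup_{j\to\infty}\int_{B_1}|\nabla(f_k-u_j)|^2=0,
\end{equation}
where the integral may a priori be infinite.

Otherwise there are $c>0$, $k_n\to\infty$ and $j_n\geq j(k_n)$, with $j_{n+1}\geq j_n+2$, for which the integral exceeds $c$. By lower semi-continuity it still exceeds $c$ if $u_{j_n}$ is replaced by $u_{j_n}^\delta$ with small $\delta$. Proposition \ref{P:reverse} then gives smooth plurisubharmonic functions $v_n$ on $B_3$ with
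$$u_{j_n}\leq v_n\leq f_{k_n}+1/n,\qquad\int\phi\,(\MA(v_n)-\MA(f_{k_n}))\geq c-1/n.$$
In the sequence $(u_j^{1/j})_j$ replace the terms with indices $j_n$ once by $v_n$ and once by $f_{k_n}$. Both new sequences satisfy the hypotheses of (ii) on $B_3$, and they have infinitely many terms in common. So their measures have the same limit, which is a contradiction.

By (\ref{E:cauchy}) the gradients $\nabla u_j$ eventually form a Cauchy sequence in $L^2(B_1)$. The Poincar\'e inequality gives (i). \qed

\subsection{B{\l}ocki's identity and valuations.}
The next statement was proved for continuous plurisubharmonic functions in \cite{Al}, Section 3.3, following \cite{B00}.

\begin{corollary}
Let $u,v\in\Wl(\Ome)$ and $m=\max\{u,v\}$. Then
\begin{gather*}
\MA(m)=\MA(m,u+v)-\MA(u,v),\\
\MA(m)+\MA(\min\{u,v\})=\MA(u)+\MA(v).
\end{gather*}
\end{corollary}
{\bf Proof.} At almost every point the gradients of $m$ and $\min\{u,v\}$ are $\nabla u$ and $\nabla v$ in some order. This gives the second identity. It also gives $\MA(m-u,m-v)=0$, which is the first one. \qed

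\medskip
Thus for $\psi\in C_0(\Ome)$ the functional $u\mapsto\int\psi\,\MA(u)$ is a $\Wl$-continuous valuation on the whole domain of the operator. Restricting it to supporting functionals of convex sets recovers the valuations of \cite{Al}.

\section{Characteristic submanifolds.}\label{S:char}
Let $M$ be locally defined by functions $f_i$ with independent gradients. Then $M$ is characteristic if and only if for every $x\in M$ there is $w\in S^8$ with
\begin{equation}\label{E:char}
P_w\nabla f_i(x)=0,\qquad\Delta_wf_i(x)=0\qquad\mbox{for all }i.
\end{equation}

\subsection{Fields of lines.}
Let $x\mapsto w(x)\in S^8$ be a smooth map on an open subset of $\OO^2$, and put $P(x)=P_{w(x)}$. For $e\in\RR^{16}$ consider the vector field $V_e(x)=P(x)e$. The next lemma, an argument of Hurwitz-Radon type, is the source of the number 11.

\begin{lemma}\label{L:rank}
If the restriction of $dw(x)$ to $L_{w(x)}$ is non-zero, then the vectors $V_e(x)$ and $[V_e,V_{e'}](x)$ span a space of dimension at least 11.
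\end{lemma}
{\bf Proof.} Write $w=w(x)$, and let $\theta\colon L_w\to w^\perp\subset\RR^9$ be this restriction. Let $N\subset L_{-w}$ be the orthogonal complement of the span. For $c\perp w$ the operator $\Gamma_c$ anticommutes with $\Gamma_w$, so it maps $L_{-w}$ to $L_w$. Hence each $n\in N$ defines an operator $S_ne=\Gamma_{\theta(e)}n$ on $L_w$. For $e,e'\in L_w$ we have
$$[V_e,V_{e'}](x)=\tfrac12\big(\Gamma_{\theta(e)}e'-\Gamma_{\theta(e')}e\big).$$
This vector is orthogonal to $n$, so $S_n$ is symmetric. Since $|\Gamma_cn|=|c||n|$, we get $S_n^2=|n|^2\theta^*\theta$. Therefore an orthonormal basis of $N$ gives symmetric anticommuting operators $S_1,\dots,S_p$ with the common square $\theta^*\theta\neq0$.

Assume $p\geq2$. Let $\lambda\neq0$ be an eigenvalue of $S_1$, and let $E_\pm$ be the eigenspaces of $S_1$ for $\pm\lambda$. Each $S_i$ with $i\geq2$ maps $E_\pm$ injectively to $E_\mp$. Hence $\dim E_+=\dim E_-\leq4$. For $0\neq e\in E_+$ the vectors $S_2e,\dots,S_pe\in E_-$ are non-zero and pairwise orthogonal. Thus $p\leq5$. \qed

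\subsection{An example in dimension 11.}
\begin{example}\label{Ex:hopf}
Let $\beta(a+bl)=a-bl$. This is an automorphism of $\OO$, and it is symmetric and traceless as a real operator. For $\xi\in\RR\oplus\HH l$ put $S_\xi y=\beta(y)\xi$. If $\xi\in\HH l$, right multiplication by $\xi$ is skew-symmetric and anticommutes with $\beta$. Hence every $S_\xi$ is symmetric and traceless. Let $M$ be the common zero set of the functions
$$f_\xi(q)=\ip{q_1}{\xi}-\tfrac12\ip{S_\xi q_2}{q_2},\qquad\xi\in\RR\oplus\HH l.$$
For $y=a+bl$ we have $\ip{S_\xi y}{y}=\ip{\xi}{\overline{\beta(y)}y}$ and
$$\overline{\beta(y)}y=|a|^2-|b|^2+2(b\bar a)l,$$
which is the quaternionic Hopf map. So $M$ is the submanifold (\ref{E:hopf}).

All the gradients $\nabla f_\xi(q)=(\xi,-\beta(q_2)\xi)$ lie in one line. Let $L_w$ be its orthogonal complement. The lower diagonal block of $P_w$ is a scalar, so $\Delta_wf_\xi$ is a multiple of $\tr S_\xi=0$. By (\ref{E:char}), $M$ is characteristic.

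A line $\{q_2=c\}$ meets $M$ in a 3-dimensional affine subspace. Every other line is the graph of an affine function of $q_2$, and on it $f_\xi$ with $\xi=1$ is a polynomial of degree exactly 2. Hence $M$ meets every line in a set of zero $\ch^8$ measure.
\end{example}

\subsection{Functions singular along a characteristic submanifold.}
The next construction is modelled on an example of Kiselman \cite{Kis}.

\begin{proposition}\label{P:singular}
Let $M\ni0$ be a characteristic submanifold of codimension $p\geq2$. On a small ball $B$ around 0 there is $u\in P(B)$ which is smooth on $B\setminus M$ and does not belong to $\Wl(B)$. Consequently (R1) fails for every closed set containing $M$.
\end{proposition}
{\bf Proof.} Let $d$ be the distance to $M$. Put $G(d)=d^{2-p}$ if $p\geq3$ and $G(d)=\log(1/d)$ if $p=2$, and let $\gamma=\sqrt G$. For small $d$,
\begin{equation}\label{E:gamma}
\gamma''+\frac{p-1}{d}\gamma'=-\frac{\gamma'^2}{\gamma},\qquad d|\gamma'|\leq C\gamma.
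\end{equation}
Let $x\notin M$ be close to 0, let $x'$ be the nearest point of $M$, and put $n=\nabla d(x)$. Let $\Pi$ be the projection onto the normal space at $x'$. Let $A$ be the $n$-component of the second fundamental form at $x'$, extended by zero to normal vectors. The standard formula for the Hessian of the distance gives
$$D^2d(x)=d^{-1}(\Pi-n\otimes n)-A+O(d).$$

Let $L_{w_0}$ be the line of Definition \ref{D:char} at $x'$. Take any $w\in S^8$ and put $t=|w-w_0|/2$. Then $\|P_w-P_{w_0}\|=t$. Unit normal vectors lie in $L_{-w_0}$, so by (\ref{E:isoclinic}) their images under $P_w$ have length $t$. Since $\tr(P_{w_0}A)=0$, we obtain
$$|P_w\nabla d|=t,\qquad\Delta_wd=(p-1)t^2/d+O(t+d).$$
By (\ref{E:gamma}),
$$\Delta_w\gamma(d)=-t^2\gamma'^2/\gamma+O(t|\gamma'|+\gamma).$$

Put $g=1-\Lambda|x|^2$ and $u=-g\,\gamma(d)$. On a small ball $B$, where $g\geq1/2$ and $|\nabla g|\leq1$, we have
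$$\Delta_wu\geq16\Lambda\gamma+\frac{t^2\gamma'^2}{2\gamma}-C(t|\gamma'|+\gamma)\geq\Big(16\Lambda-C-\frac{C^2}{2}\Big)\gamma,$$
with $C$ independent of $\Lambda$ and $w$. So for large $\Lambda$ the function $u$ is plurisubharmonic on $B\setminus M$. It tends to $-\infty$ at $M$. Being the decreasing limit of the functions $\max\{u,-k\}$, it is plurisubharmonic on $B$.

Close to $M$ we have $|\nabla u|\geq|\gamma'|/4$. The function $\gamma'^2d^{p-1}$ is a constant multiple of $|G'|/G$, which is not integrable at $d=0$. Hence $u\notin\Wl(B)$. The last assertion follows from Theorem \ref{T:exact}(a). \qed

\section{Removable sets.}\label{S:rem}
\subsection{Balanced measures.}
Formula (\ref{E:grad}) suggests the following notion.

\begin{definition}
A non-negative Radon measure $\nu$ on $U\times S^8$ is {\itshape balanced} if there is a signed Radon measure $\sigma$ on $U$ such that
\begin{equation}\label{E:balanced}
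\int\Delta_w\phi(x)\,d\nu(x,w)=\int\phi\,d\sigma\qquad\mbox{for all }\phi\in C_0^2(U).
\end{equation}
The support of the projection of $\nu$ to $U$ is called the {\itshape base} of $\nu$. A closed set $X\subset\Ome$ is {\itshape thin} if it does not contain the base of a non-zero balanced measure, for any open $U\subset\Ome$.
\end{definition}

Note that $\sigma$ is supported in the base. The barriers in the next proof are analogous to those in Catlin's property (P) \cite{Cat}; compare also Sibony \cite{S87}.

\begin{proposition}\label{P:thin}
A thin set $X$ of Lebesgue measure zero is removable.
\end{proposition}
{\bf Proof.} Let $x_0\in X\cap U$. Take a ball $B\Subset U$ with center $x_0$ and radius $r$, and put $K=X\cap\overline B$.

There is $\psi\in C_0^\infty(U)$ with $|\psi|\leq1$ and $\Delta_w\psi>64/r^2$ on $K\times S^8$. Indeed, otherwise the convex set of all functions $\Delta_w\psi$ with $|\psi|\leq1$ is disjoint from the open convex set of functions greater than $64/r^2$ in $C(K\times S^8)$. The Hahn-Banach theorem then gives a probability measure $\nu$ on $K\times S^8$ with $\int\Delta_w\psi\,d\nu\leq64/r^2$ for all these $\psi$. Such a measure is balanced, which is impossible.

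The function $\psi_0=r^2/2-|x-x_0|^2+r^2\psi/4$ is positive at $x_0$ and negative on $\pt B$. It satisfies $\Delta_w\psi_0>0$ for all $w$ on an open neighborhood $O$ of $K$. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$. Then $\phi=\chi(\psi_0)$ is a non-negative function in $C_0^\infty(B)$. We have $\Delta_w\phi\geq0$ on $O\cap B$, and $\Delta_w\phi\geq c>0$ on a ball $B'\subset O\cap B$ around $x_0$. If $v\in P\cap\Wl$ near $\overline B$, then $\ip{\MA(v)}{\phi}\geq0$, and (\ref{E:grad}) yields
\begin{equation}\label{E:barrier}
\int_{B'}|\nabla v|^2\leq C\int_{\overline B\setminus O}|\nabla v|^2.
\end{equation}
Here $\overline B\setminus O$ is a compact subset of $U\setminus X$.

If $u\in P(U)$ is locally bounded on $U\setminus X$, then $u\in\Wl(U\setminus X)$. Applying (\ref{E:barrier}) to $u^\eps$ shows that $u\in\Wl(U)$. This proves (R1).

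Now let $u_j,u$ be as in (R2). Then $h_j=u_j-u$ tends to 0 in $\Wl(U\setminus X)$. By (\ref{E:barrier}) and the Poincar\'e inequality $h_j$ is bounded in $\Wl(U)$. As $X$ is a null set, $h_j$ tends weakly to 0 there. Let $\nu_j$ be the image of the measure $|\nabla h_j|^2dx$ under the map $x\mapsto(x,\omega(\nabla h_j(x)))$. The measures $\nu_j$ and $\MA(u_j)$ are locally bounded, the latter by (\ref{E:grad}). Take any subsequence along which $\nu_j\to\nu$ and $\MA(u_j)\to\tau$. The base of $\nu$ lies in $X$. In the identity
$$\MA(h_j)=\MA(u_j)-\MA(u)-2\MA(u,h_j)$$
the last term tends to 0 as a distribution. By (\ref{E:grad}) we obtain (\ref{E:balanced}) with $\sigma=2(\MA(u)-\tau)$. Since $X$ is thin, $\nu=0$ and $\tau=\MA(u)$. This proves (R2). \qed

\subsection{Two properties of balanced measures.}
In this subsection $\nu$ is a balanced measure with projection $\mu$ and base $Y$, and $B\Subset U$ is a ball.

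\begin{lemma}\label{L:tangent}
Assume that $Y\cap B\subset\{f_1=0\}$, where $f_1$ is smooth and $\nabla f_1\neq0$ on $B$. Put
$$w(x)=\omega(\nabla f_1(x)),\qquad P(x)=P_{w(x)},\qquad\cl f=\tr(P\,D^2f).$$
Then over $B$ the measure $\nu$ is carried by the graph of $w$. If a smooth function $f$ vanishes on $Y\cap B$, then $P\nabla f$ and $\cl f$ vanish there too.
\end{lemma}
{\bf Proof.} Let $\phi\in C_0^\infty(B)$. The right hand side of (\ref{E:balanced}) vanishes on the test functions $\phi f^2$ and $\phi f$. The first of them gives $\int\phi|P_w\nabla f|^2d\nu=0$. So $P_w\nabla f(x)=0$ for $\nu$-almost every $(x,w)$ over $B$. For $f=f_1$ this means that $w=w(x)$. The second test function now gives $\int\phi\,\cl f\,d\mu=0$. The lemma follows by continuity. \qed

\begin{lemma}\label{L:test}
Let $\psi_k\in C^2(B)$ be uniformly bounded and tend to 0 pointwise. Assume that $\Delta_w\psi_k\to1$ boundedly, $\nu$-almost everywhere over $B$. Then $Y\cap B=\emptyset$.
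\end{lemma}
{\bf Proof.} Let $\phi\in C_0^\infty(B)$, and apply (\ref{E:balanced}) to $\phi^2\psi_k^2$. The terms which do not contain $\nabla\psi_k$ tend to 0 by dominated convergence. Hence
$$2\int\phi^2|P_w\nabla\psi_k|^2d\nu+8\int\phi\psi_k\ip{P_w\nabla\psi_k}{\nabla\phi}\,d\nu\to0.$$
By the Cauchy-Schwarz inequality the first integral tends to 0. Applying (\ref{E:balanced}) to $\phi^2\psi_k$ and passing to the limit, we get $\int\phi^2d\nu=0$. \qed

\subsection{Proof of Theorem \ref{T:eleven}.}
We need a partial form of H\"ormander's theorem. The argument is the standard one from Malliavin calculus (see \cite{N}, Sections 2.1 and 2.3). It uses the following theorem of Bouleau and Hirsch \cite{BH}: if an $\RR^m$-valued Wiener functional has a square integrable Malliavin derivative, then its law, restricted to the event where its Malliavin covariance matrix is invertible, is absolutely continuous.

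\begin{lemma}\label{L:diffusion}
Let $V_0,\dots,V_r$ be smooth compactly supported vector fields on $\RR^{16}$. Let $Z_t^x$ be the diffusion with generator $\sum_{i\geq1}V_i^2+V_0$ starting at $x$. Assume that the vectors $V_i(x)$ and $[V_i,V_j](x)$, $i,j\geq1$, span a space of dimension at least $m$. If $K$ is compact and $\ch^m(K)=0$, then for each $t>0$ the probability that $Z_t^x\in K$ is zero.
\end{lemma}
{\bf Proof.} Let $J_s$ be the Jacobian matrix of the stochastic flow at $x$. The range of the Malliavin covariance matrix of $Z_t^x$ is $J_tR_t$, where $R_t$ is the span of the vectors $J_s^{-1}V_i(Z_s^x)$ with $s\leq t$, $i\geq1$. By Blumenthal's zero-one law, $R=\bigcap_{t>0}R_t$ is almost surely a fixed subspace. Also $R_t=R$ for small $t$.

If $\eta\perp R$, then the semimartingale $\ip{\eta}{J_s^{-1}V_i(Z_s^x)}$ vanishes for small $s$, and so does its quadratic variation. By It\^o's formula the latter is the time integral of $2\sum_j\ip{\eta}{J_s^{-1}[V_j,V_i](Z_s^x)}^2$. Letting $s\to0$ shows that $\eta$ is orthogonal to all $V_i(x)$ and $[V_j,V_i](x)$. Hence $\dim R\geq m$.

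So almost surely some principal $(m\times m)$-minor of the covariance matrix is non-zero. Every coordinate projection of $K$ to $\RR^m$ is a null set. The theorem of Bouleau and Hirsch, applied to these projections of $Z_t^x$, finishes the proof. \qed

\medskip
{\bf Proof of Theorem \ref{T:eleven}.} The statement on sharpness follows from Example \ref{Ex:hopf} and Proposition \ref{P:singular}. By Proposition \ref{P:thin} it remains to show that $X$ is thin.

Let $\nu\neq0$ be balanced, with projection $\mu$ and base $Y\subset X$. By the Baire theorem there is a ball $B\Subset U$ such that $Y\cap B$ is non-empty and lies either in a compact set $K$ with $\ch^8(K)=0$, or in a hypersurface $\{f_1=0\}$ as in Lemma \ref{L:tangent}.

Consider the first case. Both coordinate projections of $K$ are null subsets of $\OO$. Choose smooth functions $0\leq\rho_k\leq1$ on $\OO$, equal to 1 on these projections, supported in a fixed ball, and with $\int\rho_k\to0$. Their Newtonian potentials $G_k$, with $\Delta G_k=\rho_k$, tend to 0 uniformly. The functions $\psi_k=G_k(q_1)+G_k(q_2)$ satisfy $\Delta_w\psi_k=1$ on $K$. This contradicts Lemma \ref{L:test}.

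Consider the second case, with the notation of Lemma \ref{L:tangent}. Let $e_1,\dots,e_{16}$ be the standard basis and $V_i=Pe_i$. Then
\begin{equation}\label{E:sum}
\cl=\sum_iV_i^2+V_0,\qquad V_0=-\sum_i(V_iP)e_i.
\end{equation}

{\itshape Step 1: all the derivatives $V_iw$ vanish on $Y\cap B$.} Otherwise, by Lemma \ref{L:rank}, there is a ball $B'\Subset B$ meeting $Y$ on which the fields $V_i$ and $[V_i,V_j]$ span at least 11 dimensions. Cut off the fields (\ref{E:sum}) outside of a neighborhood of $\overline{B'}$, and let $Z_t^x$ be the corresponding diffusion. Put $K=Y\cap\overline{B'}$, so that $\ch^{11}(K)=0$. Choose $\rho_k\in C_0^\infty$ with $0\leq\rho_k\leq1$, equal to 1 on $K$ and tending to 0 pointwise outside of $K$. Set
$$\psi_k(x)=-\int_0^\infty e^{-\lambda t}\,\mathbb{E}\,\rho_k(Z_t^x)\,dt.$$
The moments of the derivatives of the flow grow at most exponentially in $t$. So for a large fixed $\lambda$ the functions $\psi_k$ are of class $C^2$, and $\cl\psi_k=\rho_k+\lambda\psi_k$ on $B'$. We have $|\psi_k|\leq1/\lambda$, and $\psi_k\to0$ pointwise on $B'$ by Lemma \ref{L:diffusion}. Since $\nu$ is carried by the graph of $w$, this contradicts Lemma \ref{L:test}.

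{\itshape Step 2: disintegration along lines.} Define
$$F(x)=(w(x),\ x-P(x)x).$$
We identify a value $(w,z)$ of $F$ with the line $\ell=z+L_w$; thus $F(x)$ is a line through $x$. By Step 1, $V_0$ and all $V_iF$ with $i\geq1$ vanish on $Y\cap B$. Let $\Phi$ be a smooth function and $G=\Phi\circ F$. Then $V_iG=0$ on $Y\cap B$. By Lemma \ref{L:tangent} also $V_i^2G=0$ there, and hence $\cl G=0$ there. So $\cl(\phi G)=G\,\cl\phi$ on $Y\cap B$, and (\ref{E:balanced}) becomes
$$\int\Phi(F)\,\cl\phi\,d\mu=\int\Phi(F)\,\phi\,d\sigma,\qquad\phi\in C_0^\infty(B).$$

Disintegrate the restrictions of $\mu$ and $\sigma$ to $B$ with respect to the map $F$ and the measure $F_*((\mu+|\sigma|)|_B)$. For almost every line $\ell$ we obtain finite measures $\mu_\ell,\sigma_\ell$ carried by $Y\cap F^{-1}(\ell)\subset X\cap\ell$. On this set $\cl$ is the Laplacian along $\ell$. Letting $\phi$ run through a countable dense family, we conclude that $\Delta\mu_\ell=\sigma_\ell$ on $\ell\cap B$ for almost every $\ell$.

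A distribution whose Laplacian is a measure is a locally integrable function. As $\ch^8(X\cap\ell)=0$, it follows that $\mu_\ell=0$. Hence $\mu(B)=0$, which is a contradiction. \qed

\subsection{Proof of Theorem \ref{T:analytic}.}
If $X$ contains a characteristic submanifold, then it is not removable by Proposition \ref{P:singular}.

Conversely assume that $X$ is not removable. By Proposition \ref{P:thin} it contains the base $Y$ of a non-zero balanced measure. We argue in the spirit of Diederich and Forn{\ae}ss \cite{DF}. By the Baire theorem some real analytic submanifold $M\subset X$ contains a non-empty relatively open subset of $Y$. Choose such an $M$ of the smallest dimension. Take a small ball $B$ centered at a point of this subset, such that $Y\cap B\subset M$ and $M\cap B$ is a connected coordinate patch, defined by analytic functions $f_1,\dots,f_p$ with independent gradients.

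Every analytic function $g$ on $M\cap B$ which vanishes on $Y\cap B$ is identically zero. Indeed, otherwise each zero of $g$ has finite order, and so lies on one of the countably many analytic hypersurfaces
$$\{\pt^\alpha g=0,\ d(\pt^\alpha g)\neq0\}\subset M.$$
By the Baire theorem one of them would contain a non-empty relatively open subset of $Y$, contrary to the choice of $M$.

By Lemma \ref{L:tangent} the analytic functions $P\nabla f_i$ and $\cl f_i$ vanish on $Y\cap B$. Hence they vanish on $M\cap B$. By (\ref{E:char}), $M\cap B$ is characteristic.

Finally let all the dimensions be at most 10. An open piece of a line is characteristic, so a set containing one is not removable. Suppose that $X$ contains no such piece. By analyticity each of the submanifolds which make up $X$ then meets every line in a set of zero $\ch^8$ measure. So Theorem \ref{T:eleven} applies. \qed

\section{Discontinuity in $L^1_{loc}$.}\label{S:disc}
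Let $\cg(U)$ be the closure of the set of pairs $(v,\MA(v))$, $v\in P(U)\cap C^\infty(U)$, in the product of $L^1_{loc}(U)$ and the space of non-negative Radon measures on $U$. This product is metrizable.

\subsection{Adding mass.}
\begin{lemma}\label{L:add}
If $(u,\mu)\in\cg(U)$, then $(u,\mu+\mu')\in\cg(U)$ for every Radon measure $\mu'\geq0$.
\end{lemma}
{\bf Proof.} By (\ref{E:Q}) the function $-(|q|^2+\delta)^{-3}$ has positive Laplacian, and its Monge-Amp\`ere density is $2304\,\delta(|q|^2+\delta)^{-9}$. The total mass $c$ of this density is finite and independent of $\delta>0$. The substitution $(q_1,q_2)\mapsto(tq_1,q_2/t)$ preserves volume, plurisubharmonicity and the operator $\MA$. Hence the smooth plurisubharmonic functions
$$g_t=-\big(t^2|q_1|^2+t^{-2}|q_2|^2+t^{-4}\big)^{-3}$$
satisfy $\MA(g_t)\to c\,\delta_0$ as $t\to\infty$. Also $|g_t|\leq t^{-6}|q_1|^{-6}$, so $g_t\to0$ in $L^1_{loc}$.

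For smooth $v$ the mixed term $Q(D^2v,D^2g_t)$ tends to 0 as a distribution. Adding translates of positive multiples of $g_t$ to $v$, we see that $\cg(U)$ is stable under adding a point mass to $\mu$. Finite sums of point masses are dense, and the lemma follows. \qed

\subsection{Proof of Theorem \ref{T:discont}.}
Part (i) follows from Lemma \ref{L:add}, since $(u^\eps,\MA(u^\eps))\to(u,\MA(u))$.

For (ii) let $x_0=0$. By the same lemma it is enough to show that $(u,0)\in\cg(B_\eps)$ for small $\eps$. Let $T$ be the second order Taylor polynomial of $u$ at 0. Put $W=\zeta(x/\eps)(u-T)$, where $\zeta\in C_0^\infty(B_2)$ equals 1 on $B_1$. The functions $\eps^{-3}W(\eps x)$ are bounded in $C_0^\infty(B_2)$. So the Fourier inversion formula gives
$$W(x)=\int\cos(\ip{\xi}{x}+\vartheta(\xi))\,dm(\xi),\qquad m\geq0,\qquad\int|\xi|^2dm=O(\eps).$$
Thus on $B_\eps$
$$u=T_\eps+\int\Big(\cos(\ip{\xi}{x}+\vartheta(\xi))+\tfrac12\ip{\xi}{x}^2\Big)dm(\xi),$$
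where $T_\eps$ is a quadratic polynomial with $S:=D^2T_\eps\in\cc$ for small $\eps$.

Choose $w\in S^8$ with $\pi(S)=|\pi(S)|w$, and unit vectors $e_\pm\in L_{\pm w}$. Then
$$h=T_\eps-\tfrac14\sum_\pm\big(\tr S\pm|\pi(S)|\big)\ip{e_\pm}{x}^2$$
satisfies $\pt^2h=0$. Therefore $u-h$ is a uniform limit on $B_\eps$ of finite sums of smooth convex functions, each depending on one linear form.

Each summand has the form $f(P_{w'}x)$ with $f$ smooth and subharmonic on some $L_{w'}\simeq\RR^8$. On a ball of $L_{w'}$, discretizing the Riesz potential shows that $f$ is an $L^1$ limit of functions $H(y)-\sum c_k|y-b_k|^{-6}$ with $H$ harmonic and $c_k>0$. By (\ref{E:isoclinic}), composition with $P_{w'}$ takes harmonic functions to functions with $\pt^2=0$. Hence $u$ is a limit in $L^1(B_\eps)$ of functions $v$ which satisfy $\pt^2v=0$ outside of a finite union of lines and tend to $-\infty$ on this union.

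Let $\chi$ be smooth, convex, and constant near $-\infty$. Then $\chi(v)$ is smooth and plurisubharmonic, and by (\ref{E:Q})
$$\MA(\chi(v))=\chi''(v)^2\,Q(\nabla v\otimes\nabla v,\nabla v\otimes\nabla v)=0.$$
Letting $\chi$ decrease to the identity gives $(v,0)\in\cg(B_\eps)$. Hence $(u,0)\in\cg(B_\eps)$. \qed

\end{document}
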